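# The cut locus of the oblate (sub-)Lorentzian structures on $\widetilde{\mathrm{SL}}_2(\mathbb R)$ via one convex function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podobryaev determined the cut time, the first conjugate time, the cut locus and the first caustic of the oblate $\mathrm{SO}_{1,1}$-symmetric Lorentzian structures on $\widetilde{\mathrm{SL}}_2(\mathbb R)$ and of their sub-Lorentzian limit. We give a short elementary proof. Inverting the exponential map amounts to finding the critical points of an explicit function of one real variable, and this function is strictly convex. Its minimum is the squared Lorentzian distance.

## 1. The theorem

Let $G$ be the universal cover of $\mathrm{SU}_{1,1}$, with identity $\mathbf 1$. The point $(\theta,w)\in\mathbb R\times\mathbb C\simeq G$ covers the matrix with first row $(e^{i\theta}\sqrt{1+|w|^2},\,w)$. (In [P], $\theta$ is called $c$.) Put
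$$e_1=\tfrac12\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad e_2=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e_3=\tfrac12\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$

Fix $0<I_1<I_3\le\infty$, so that $\mu=I_1/I_3-1\in[-1,0)$. A Lipschitz curve with $x^{-1}\dot x=\sum u_ie_i$ is *admissible* if almost everywhere
$$u_1\ge0,\qquad I_1(u_1^2-u_2^2)-I_3u_3^2\ge0 .$$
Its *length* is the integral of the square root of the last expression. In the sub-Lorentzian case $\mu=-1$ we require $u_3=0$ and omit the last term. Let $\mathcal A$ be the set attainable from $\mathbf 1$ by admissible curves.

The *extremals* $\Gamma_h(t)=\operatorname{Exp}(h,t)$ are the projected trajectories of the left-invariant Hamiltonian
$$\mathcal H=\tfrac12\left(-h_1^2/I_1+h_2^2/I_1+h_3^2/I_3\right)$$
that start at $\mathbf 1$ with $h_1<0$ and $\mathcal H(h)\le0$. They are time-like if $\mathcal H(h)<0$. A time $t>0$ is *conjugate* if $(h,t)$ is a critical point of $\operatorname{Exp}$. Put $\operatorname{Kil}h=-h_1^2+h_2^2+h_3^2$, $|h|=\sqrt{|\operatorname{Kil}h|}$, and
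$$t_*(h)=\begin{cases}2\pi I_1/|h|,&\operatorname{Kil}h<0,\\+\infty,&\operatorname{Kil}h\ge0,\end{cases}\qquad L=\{(\pi,w):w\in i\mathbb R\}.$$

**Theorem.** *Let $-1\le\mu<0$.*

1. *The arc $\Gamma_h|_{[0,t]}$ is a longest arc if and only if $t\le t_*(h)$. For $\mu=-1$, the abnormal extremals are longest arcs for all time.*
2. *The first conjugate time of $\Gamma_h$ is $t_*(h)$. For $\mu=-1$ this refers to the normal, that is time-like, extremals.*
3. *The cut locus and the first caustic both equal $L$.*
4. *A longest arc from $\mathbf 1$ exists to every point of*
$$\Bigl(\mathcal A\cap\Bigl\{\theta<\pi-\arcsin\tfrac{|\operatorname{Re}w|}{\sqrt{1+|w|^2}}\Bigr\}\Bigr)\cup L .$$

**Previous work.** This is the main result of Podobryaev [P, Theorems 1 and 2, Corollary 1, Theorem 3(5)–(9)]. Earlier, Grong and Vasil'ev [GV] studied the cases $\mu=0$ and $\mu=-1$ and found their attainable sets. The proof in [P] is the only one I know; I could not search for later ones.

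That proof finds the attainable set by the maximum principle. It computes the Jacobian of $\operatorname{Exp}$ for each sign of $\operatorname{Kil}h$, and uses a Maslov index argument when $\operatorname{Kil}h=0$. It then compares the Maxwell times of the symmetries, finds the region swept before the first of them, proves properness, and applies Hadamard's global inversion theorem. A field of extremals and semicontinuity of the distance finish the argument.

**What is new.** We replace the steps leading to the global diffeomorphism by one convexity identity, formula (8) below. It covers all signs of $\operatorname{Kil}h$ and all $\mu\in[-1,0)$ at once, and it needs no prior knowledge of $\mathcal A$. It also gives a formula for the distance. Beyond calculus, we use only Hamilton's equations on a Lie group, Euler's product for the sine, and the reverse Cauchy–Schwarz inequality.

Section 6, which is not needed for the Theorem, treats the other results announced in [P] and shows that two of them are incorrect.

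**Borrowed ideas.** The product formula (2) is in [P] and is rederived here. Deducing optimality from a Gauss lemma is classical [O, Ch. 5]. The convex function is suggested by Cheeger's deformation of metrics [C]. The two angles of Section 2 are null coordinates on the base of the familiar fibration $\mathrm{AdS}_3\to\mathrm{AdS}_2$; see [BS].

## 2. Matrix coordinates

Put $\kappa=-\mu\in(0,1]$. Identify $\mathfrak{su}_{1,1}$ with $\mathfrak{sl}_2(\mathbb R)$ by sending $2e_1,2e_2,2e_3$ to
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
and write
$$(p;\beta,\gamma)=\begin{pmatrix}p&\beta\\-\gamma&-p\end{pmatrix}.$$

After dividing lengths by $2\sqrt{I_1}$, the metric on velocities $U=x^{-1}\dot x=(r;m,n)$ is
$$\|U\|^2=g(U,U)=mn-\frac{r^2}{1-\kappa}.$$
For $\kappa=1$, velocities have $r=0$ and the last term is omitted. Admissibility means $m,n\ge0$ and $r^2\le(1-\kappa)mn$.

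### Extremals

For $M=(p;\beta,\gamma)$ put $M^\sharp=M-\kappa pH$. For every velocity $U$,
$$g(M^\sharp,U)=-\tfrac12\operatorname{tr}(MU),\qquad N(M):=g(M^\sharp,M^\sharp)=\det M+\kappa p^2. \tag{1}$$

Encode the covector $h$ as $X=(-h_1e_1+h_2e_2+h_3e_3)/I_1=(p;\beta,\gamma)$. The conditions on $h$ become $\beta,\gamma\ge0$, $\beta+\gamma>0$ and $N(X)\ge0$. Also $\det X=-\operatorname{Kil}h/(4I_1^2)$, so
$$t<t_*(h)\iff\det(tX)<\pi^2 .$$

Hamilton's equations [AS, Ch. 18] are $\dot x=xM^\sharp$ and $\dot M=[M,M^\sharp]=\kappa p[H,M]$, with $M(0)=X$. Differentiation shows that their solution is
$$M(t)=e^{\kappa ptH}Xe^{-\kappa ptH},\qquad \Gamma_X(t)=E(tX),\quad\text{where } E(X)=e^Xe^{-\kappa pH}. \tag{2}$$
Thus $\Gamma_X|_{[0,1]}$ has length $\sqrt{N(X)}$, and $t$ is conjugate exactly when $\mathrm dE$ is singular at $tX$.

### Two monotone angles

Write the matrix covered by $x\in G$ as $\begin{pmatrix}a&b\\-c&d\end{pmatrix}$, where $ad+bc=1$. Then
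$$(d+ib)+(a+ic)=2e^{i\theta}\sqrt{1+|w|^2},\qquad (b-c)+i(a-d)=2w. \tag{3}$$
Define continuous functions on $G$, vanishing at $\mathbf 1$, by
$$\varphi=\arg(d+ib),\qquad\psi=\arg(a+ic).$$
Since $ad+bc>0$, we have $\cos(\varphi-\psi)>0$, and hence $|\varphi-\psi|<\pi/2$. By (3), $\theta$ lies between $\varphi$ and $\psi$. Left multiplication by $e^{tJ}$ adds $t$ to both angles, and $e^{2\pi J}$ generates the deck group. Put
$$D=\{0\le\varphi,\psi<\pi\},\qquad W=\{0<\varphi,\psi<\pi\},\qquad 
\Omega=\begin{cases}W,&\kappa<1,\\ W\cap\{a<1,\ d<1\},&\kappa=1.\end{cases}$$
A point of $D$ is determined by its matrix. We have $b,c\ge0$ on $D$ and $b,c>0$ on $W$.

**Lemma 1.** *Along an admissible curve:*

* *(i) $\varphi$ and $\psi$ are nondecreasing;*
* *(ii) on an interval where one angle is constantly $0$ or $\pi$, the length is zero and $a,d$ are constant;*
* *(iii) if $\kappa=1$, then $a$ and $d$ are nonincreasing while the curve is in $D$.*

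*In particular, an admissible curve that starts in $\Omega$ and ends in $D$ stays in $\Omega$.*

*Proof.* The equation $\dot x=xU$ reads
$$\dot a=ar-bn,\qquad \dot b=am-br,\qquad \dot c=cr+dn,\qquad \dot d=-cm-dr. \tag{4}$$
Therefore
$$\dot\varphi=\frac m{b^2+d^2},\qquad\dot\psi=\frac n{a^2+c^2}. \tag{5}$$
These formulas give (i) and (iii). In (ii), either $b=m=r=0$ or $c=n=r=0$ almost everywhere, and (4) applies. ∎

## 3. The convex function

The entire functions $C(z)=\cos\sqrt z$ and $S(z)=\sin\sqrt z/\sqrt z$ satisfy
$$C^2+zS^2=1,\qquad C'=-S/2,\qquad C=S+2zS'.$$
Euler's product $S(z)=\prod_{j\ge1}\bigl(1-z/(j\pi)^2\bigr)$ shows that
$$S>0\quad\text{and}\quad S'<0\qquad\text{on }(-\infty,\pi^2).$$
So $C$ is a decreasing diffeomorphism from $(-\infty,\pi^2)$ onto $(-1,\infty)$. Let $\sigma$ be its inverse.

As matrices, $e^X=C(z)\mathbf 1+S(z)X$ with $z=\det X$. Hence the matrix exponential is a diffeomorphism from $\{\det X<\pi^2\}$ onto $\{y\in\mathrm{SL}_2(\mathbb R):\frac12\operatorname{tr}y>-1\}$. Its inverse is $X=(y-C(z)\mathbf 1)/S(z)$, where $z=\sigma(\frac12\operatorname{tr}y)$. We also see that $E(X)$ has entries
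$$a=(C+pS)e^{-\kappa p},\qquad b=\beta Se^{\kappa p},\qquad c=\gamma Se^{-\kappa p},\qquad d=(C-pS)e^{\kappa p}. \tag{6}$$

Given $x$, put
$$T(s)=\tfrac12\operatorname{tr}(xe^{sH})=\tfrac12(ae^s+de^{-s}),\qquad \mathcal I_x=\{s\in\mathbb R:T(s)>-1\}.$$
For $s\in\mathcal I_x$, let $X(s)=(p;\beta,\gamma)$ be the matrix logarithm of $xe^{sH}$ just described. Its determinant is $z(s)=\beta\gamma-p^2=\sigma(T(s))$. Define
$$\boxed{\,f_x(s)=\sigma\!\left(\frac{ae^s+de^{-s}}2\right)+\frac{s^2}\kappa\,}\qquad(s\in\mathcal I_x).$$

**Lemma 2.** *On $\mathcal I_x$,*
$$\tfrac12f_x'(s)=\frac s\kappa-p, \tag{7}$$
$$\tfrac12f_x''(s)=\Bigl(\frac1\kappa-1\Bigr)+2\beta\gamma\,\frac{|S'(z)|}{S(z)}. \tag{8}$$
*The solutions of the matrix equation $E(X)=x$ with $\det X<\pi^2$ are exactly the $X(s)$ with $f_x'(s)=0$. For such a solution $f_x(s)=N(X)$, and $\mathrm dE_X$ is invertible if and only if $f_x''(s)\ne0$.*

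*Proof.* We have $T=C(z)$ and $T'=\frac12\operatorname{tr}(e^{X(s)}H)=pS(z)$. Since $C'=-S/2$, it follows that $z'=-2p$, which gives (7). Next, $T''=T$ reads $p'S-2p^2S'=C=S+2zS'$. Hence
$$p'=1+2(z+p^2)S'/S=1+2\beta\gamma S'/S,$$
which gives (8).

The matrix-valued map $(X,s)\mapsto e^Xe^{-sH}$ is a submersion on $\{\det X<\pi^2\}\times\mathbb R$. Its fibre over $x$ is the curve $s\mapsto(X(s),s)$, and $E$ is its restriction to the hyperplane $s=\kappa p$. So the solutions are the intersections of this curve with the hyperplane, and $\mathrm dE$ is invertible exactly at the transversal ones. By (7), the intersections are the zeros of $f_x'$, and the transversal ones are its simple zeros. At an intersection, $f_x(s)=z+\kappa p^2=N(X)$. ∎

**Lemma 3.** *The map $E$ is a diffeomorphism from $\mathcal V=\{\beta>0,\ \gamma>0,\ \det X<\pi^2\}$ onto $\Omega$. The smooth function $F=N\circ E^{-1}$ on $\Omega$ satisfies $F(x)=\min f_x$.*

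*Proof.* Let $X\in\mathcal V$. By (6), $E(tX)$ has $b,c>0$ for $0<t\le1$, so it lies in $W$. If $\kappa=1$, then (4) gives $\dot a,\dot d<0$ along this curve. Thus $E(\mathcal V)\subset\Omega$.

Now let $x\in\Omega$, so that $ad=1-bc<1$. The set $\mathcal I_x$ is a nonempty open interval:

* if $a,d\ge0$, then $T\ge0$;
* if exactly one of $a,d$ is negative, then $T$ is monotone and $\sup T\ge0$;
* if both are negative, then $T$ is concave with maximum $-\sqrt{ad}>-1$.

On this interval $\beta=be^{-s}/S>0$ and $\gamma=ce^s/S>0$. Hence $X(s)\in\mathcal V$, and $f_x''>0$ by (8).

We claim that $f_x'$ is negative near the left end of $\mathcal I_x$ and positive near the right end.

* At a finite end, $T\to-1$, $S\to0^+$ and $T'^2=T^2-ad\to bc>0$. So $p=T'/S$ tends to $+\infty$ at a left end and to $-\infty$ at a right end. Apply (7).
* At an infinite end with $\kappa<1$, use $f_x''\ge2(1/\kappa-1)>0$.
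* At an infinite end with $\kappa=1$, choose $\varepsilon>0$ with $a,d<e^{-\varepsilon}$. For large $|s|$ we have $T(s)\le\cosh(|s|-\varepsilon)$. So the convex function $f_x$ satisfies $f_x(s)\ge s^2-(|s|-\varepsilon)^2\to+\infty$.

Thus $f_x$ has exactly one critical point, a nondegenerate global minimum. By Lemma 2, $E:\mathcal V\to\Omega$ is a bijective local diffeomorphism and $F(x)=\min f_x$. ∎

## 4. The length bound

**Lemma 4.** *(i) If $x\in\Omega$, $F(x)>0$ and $U$ is an admissible velocity, then*
$$\mathrm d\sqrt F\,(xU)\ge\|U\|.$$
*Equality holds only for $U$ on a single ray.*

*(ii) If an admissible curve of length $\ell$ joins $\mathbf 1$ to $x\in D$, then $\ell^2\le f_x(s)$ for every $s\in\mathcal I_x$.*

*Proof.* (i) Write $x=E(X)$ with $X\in\mathcal V$, and put $s=\kappa p$ and $M=e^{sH}Xe^{-sH}$. Then $e^{sH}x=e^M=C\mathbf 1+SM$. Since $f_x'(s)=0$, we may differentiate $F$ with $s$ held fixed. Using $\sigma'=-2/S$ and (1), we get
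$$\mathrm dF(xU)=-\frac1S\operatorname{tr}(xUe^{sH})=-\operatorname{tr}(MU)=2g(M^\sharp,U).$$
The vector $M^\sharp$ is future time-like, with norm $\sqrt{F(x)}$. The reverse Cauchy–Schwarz inequality gives $g(M^\sharp,U)\ge\sqrt{F(x)}\,\|U\|$, with equality only for $U\in\mathbb R_{\ge0}M^\sharp$.

(ii) Translate the curve on the left by $e^{\varepsilon J}$, with $\varepsilon>0$ small. It now starts at $E(\varepsilon J)\in\Omega$, where $F=\varepsilon^2$, and it still ends in $D$. By Lemma 1 it stays in $\Omega$. By (i), $F$ is nondecreasing along it as long as $F>0$, so $F$ stays positive. Integrating (i), for fixed $s\in\mathcal I_x$ and small $\varepsilon$ we obtain
$$\ell^2\le F(e^{\varepsilon J}x)\le f_{e^{\varepsilon J}x}(s).$$
Let $\varepsilon\to0$. ∎

## 5. Proof of the Theorem

Since $\Gamma_X(t)=E(tX)$, we may rescale $X$ so that the time under consideration is $1$.

**Step 1: before $t_*$.** Let $\Gamma_X$ be an extremal with $\det X<\pi^2$, and let $x=E(X)$. Then $x\in D$. For $\beta\gamma>0$ this is Lemma 3. For $\beta\gamma=0$, one angle stays $0$ by (6), so the other stays in $[0,\pi/2)$.

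By Lemmas 4(ii) and 2, every admissible curve from $\mathbf 1$ to $x$ satisfies
$$\ell^2\le f_x(\kappa p)=N(X).$$
So $\Gamma_X|_{[0,1]}$ is a longest arc. Moreover, (8) is positive unless $\kappa=1$ and $N(X)=\beta\gamma=0$. So, for the extremals in assertion 2, there is no conjugate time before $t_*$.

If $x\in\mathcal A\cap\Omega$, then $F(x)\ge0$ by Lemma 4(ii), so $\Gamma_{E^{-1}(x)}$ is admissible. Hence a longest arc to $x$ exists, and
$$\operatorname{dist}(\mathbf 1,x)^2=F(x)=\min f_x\qquad(x\in\mathcal A\cap\Omega). \tag{9}$$

**Step 2: at $t_*$.** Let $\det X=\pi^2$. By (6), the point $x_*=E(X)$ has
$$b=c=0,\qquad a=-e^{-\kappa p},\qquad d=-e^{\kappa p}.$$
It is a limit of points of $W$, so $\varphi=\psi=\pi$ there. By (3), $x_*=(\pi,\,i\sinh\kappa p)$. Every real $p$ occurs, with $N(X)=\pi^2+\kappa p^2>0$, so these points fill $L$.

Both $E$ and $N$ are constant on the curve $X_\lambda=(p;\lambda\beta,\gamma/\lambda)$, $\lambda>0$. In particular $t_*$ is conjugate, which proves assertion 2.

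Now let $x(t)$ be any admissible curve from $\mathbf 1$ to $x_*$, of length $\ell$. Let $t_1$ be the first time at which an angle equals $\pi$. By Lemma 1, after $t_1$ the curve gains no length and $a,d$ are constant. For $t$ slightly less than $t_1$, we therefore have $x(t)\in W$ and $a,d<0$. The number $s=\frac12\log(d/a)$ belongs to $\mathcal I_{x(t)}$, because $T(s)=-\sqrt{ad}>-1$. By Lemma 4(ii), the squared length up to time $t$ is at most $\pi^2+s^2/\kappa$. As $t\uparrow t_1$ we have $s\to\kappa p$, so
$$\ell^2\le\pi^2+\kappa p^2=N(X).$$
Thus $\Gamma_X|_{[0,1]}$ is a longest arc.

**Step 3: after $t_*$.** Keep $\det X=\pi^2$, and suppose that $\Gamma_X|_{[0,1+\delta]}$ is a longest arc for some $\delta>0$. Replace its part on $[0,1]$ by $\Gamma_{X_2}$. This gives a longest arc $y$ with a corner at $t=1$: by (2), the ratios $m/n$ of the two one-sided velocities differ by a factor of $4$.

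The curve $y(\frac12)^{-1}y(t)$, $t\ge\frac12$, is then a longest arc from $\mathbf 1$, and so are its initial subarcs. By (2), its corner is at a point $E(Y)$ with $Y\in\mathcal V$ and $\det Y=\pi^2/4$. This point lies in $\Omega\cap\{F>0\}$. Near the corner, $\sqrt F$ equals arclength along the curve, by (9). So both one-sided velocities give equality in Lemma 4(i), although they are not proportional. This is a contradiction.

**Step 4: existence.** Step 2 covers $L$. Let $x$ be any other point of the set in assertion 4. Its angles are nonnegative and differ from $\theta$ by less than $\pi/2$. If $\theta\le\pi/2$, this gives $x\in D$. If $\theta>\pi/2$, then (3) gives
$$\min(b,c)=\sqrt{1+|w|^2}\,\sin\theta-|\operatorname{Re}w|>0 .$$
Both angles then lie in $(0,3\pi/2)$ and have positive sine, so again $x\in D$.

Step 1 covers $x\in\Omega$. If $x\in D\setminus\Omega$, we show that every admissible curve from $\mathbf 1$ to $x$ has length zero, and hence is a longest arc. When an angle of $x$ is $0$, this follows from Lemma 1. Otherwise $\kappa=1$, and $a\ge1$ or $d\ge1$ at $x$. The two cases are symmetric, so assume $a\ge1$. By Lemma 1(iii), $a\equiv1$ along the curve, so $bn=0$ almost everywhere. The curve gains no length while $\varphi=0$. Afterwards $b>0$, so $n=0$ and it again gains no length. This proves assertion 4.

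**Step 5: abnormal extremals for $\kappa=1$.** By definition, such a curve carries a nonzero covector $M(t)=(p;\beta,\gamma)$ with $\dot M=[M,U]$, such that the linear form $\beta n+\gamma m$ is nonnegative on the admissible cone and vanishes at $U(t)$. Thus $\beta,\gamma\ge0$ and $\beta n=\gamma m=0$, and the equation becomes
$$\dot p=0,\qquad\dot\beta=2pm,\qquad\dot\gamma=-2pn .$$
If $p>0$, then once $\int m>0$ we have $\beta>0$, and hence $n=0$, forever. The case $p<0$ is symmetric. If $p=0$, then $m\equiv0$ or $n\equiv0$.

So the curve consists of at most two light-like arcs, and its points have the form
$$e^{(0;b,0)}e^{(0;0,c)}=\begin{pmatrix}1-bc&b\\-c&1\end{pmatrix}\quad\text{or}\quad e^{(0;0,c)}e^{(0;b,0)}=\begin{pmatrix}1&b\\-c&1-bc\end{pmatrix},\qquad b,c\ge0. \tag{10}$$
No angle reaches $\pi$, since that would force $a,d<0$. Hence the curve stays in $D\setminus\Omega$, and it is a longest arc by Step 4.

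Steps 1–3 and 5 prove assertion 1. Assertion 3 follows from assertions 1 and 2 and the description of the endpoints in Step 2. ∎

## 6. Complements and two corrections

### The attainable set

**Corollary.** *For $0<\kappa\le1$,*
$$\mathcal A=\{x\in D:\ ae^s+de^{-s}\le2\cosh(s/\sqrt\kappa)\ \text{ for all }s\in\mathbb R\}\ \cup\ \{\max(\varphi,\psi)\ge\pi\}.$$

*Proof.* The inequalities say that $f_x\ge0$. They are necessary on $D$ by Lemma 4(ii), and sufficient on $\Omega$ by Lemma 3.

On $D\setminus W$ we have $ad=1$ and $a,d>0$, so the inequality at $s=0$ forces $a=d=1$. For $\kappa=1$ the inequalities are equivalent to $a,d\le1$. So a point of $D\setminus\Omega$ that satisfies them has $a=1$ or $d=1$. It is of the form (10), hence attainable.

If $\max(\varphi,\psi)\ge\pi$, then $x=e^{tJ}x'$ with $t>0$ and both angles of $x'$ in $(\pi/2,\pi)$. At $x'$ we have $a,d<0$, so $x'$ is attainable, and therefore so is $x$. All remaining points of $G$ have a negative angle and are not attainable. ∎

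Consequently, as $\mu\downarrow-1$, the Lorentzian attainable sets decrease exactly to the sub-Lorentzian one. This corrects the non-convergence claim in [P, Remark 4].

### The prolate case $\mu>0$

Formulas (1)–(8) and Lemma 2 remain valid for $\kappa=-\mu<0$, and admissible velocities still have $m,n\ge0$. By (5), both angles are nondecreasing along admissible curves. So the point $(-1,0)=e^{-J}$ is not attainable, and there are no nonconstant admissible loops. **The complete controllability asserted in [P, Theorem 4] is therefore false.**

The prolate conjugate time found in [P] does follow from (8). If $\det X=0$, then $p=\beta\gamma=0$ and (8) never vanishes. Otherwise scale so that $\det X=1$, which gives $\mu p^2\le1$. For $0<t<\pi$, expression (8) vanishes at $tX$ exactly when
$$-t\cot t=\frac{1-\mu p^2}{\mu(1+p^2)}\in[0,1/\mu].$$
The left side increases from $-1$ to $+\infty$, so there is a unique root, and it lies in $[\pi/2,\pi)$. For $p\ne0$, the Maxwell time of [P] is the first return to the plane $\operatorname{Im}w=0$. By (6) it satisfies $-t\cot t=pt\coth(\mu pt)>1/\mu$. It therefore comes after the first conjugate time, as stated in [P, Theorem 6].
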